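\documentclass[12pt,DIV=14,headings=small]{scrartcl}
\usepackage{enumerate,amsmath,amssymb,amsthm,hyperref}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\E}{{\rm E}}
\renewcommand{\P}{{\rm P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ha}{\mathcal{H}_\alpha}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{Optimal Moment and Multiple Mixing Conditions for the Multidimensional Empirical Central Limit Theorem}
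\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent{\sffamily\bfseries Abstract}
Let $U_n$ be the empirical process of a stationary sequence $(X_t)_{t\ge0}$ in $\R^d$. Durieu and Tusche derived the weak convergence of $U_n$ from a central limit theorem and a moment bound for the sequences $(f(X_t))_{t\ge0}$, where $f$ ranges over a space $\cG$ which need not contain indicator functions. Their conditions become more restrictive as $d$ grows.

We prove that their theorem remains true with $d$ replaced by $1$ in all its conditions, without any additional hypothesis, and that each of the resulting inequalities is necessary.

We then determine the exact polynomial rate of multiple mixing that is required. For $\alpha$-H\"older observables and a $\theta$-H\"older distribution function, the rate $n^{-a}$ is sufficient if and only if
\[
a>\min_{m=2,3,\ldots}\ \max\Bigl\{m+\frac\beta2,\ \frac{m(1+\beta)}{2m-1}\Bigr\},\qquad \beta=\frac\alpha\theta .
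\]
This holds in every dimension and for all $\alpha,\theta\in(0,1]$. The same function of $\beta$ gives the threshold for general spaces $\cG$.
\end{abstract}

\section{Introduction}

This paper asks how much has to be known about regular observables of a stationary process in order to obtain a limit theorem for its empirical distribution function. Throughout, $(X_t)_{t\ge0}$ is a stationary $\R^d$-valued process with marginal law $\mu$ and continuous distribution function $F$, and
\[
U_n(x):=\frac1{\sqrt n}\sum_{t=1}^n\bigl(\1_{(-\infty,x]}(X_t)-F(x)\bigr),\qquad x\in[-\infty,\infty]^d .
\]
We say that the \emph{empirical CLT} holds if $U_n$ converges in distribution to a centered Gaussian process with continuous sample paths.\footnote{We work in $\ell^\infty([-\infty,\infty]^d)$, as in \cite{VW}. For a continuous limit this is equivalent to convergence in the Skorokhod space used in \cite{DT}.}

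For independent real data this is Donsker's theorem \cite{Don}. Under strong mixing, Rio \cite{Rio} obtained a sufficient rate which does not depend on $d$; see \cite{Buc,DKMW} for later developments. Other notions of dependence are treated by Doukhan and Louhichi \cite{DL}, Dedecker and Prieur \cite{DP}, Dedecker \cite{Ded}, Dedecker, Merlev\`ede and P\`ene \cite{DMP}, and Phandoidaen and Richter \cite{PR}.

Dehling, Durieu and Voln\'y \cite{DDV} showed that for $d=1$ a CLT and a fourth moment bound for Lipschitz observables are enough. Dehling and Durieu \cite{DD} passed to $\R^d$ by means of higher moments, which they derived from exponential multiple mixing. Durieu and Tusche \cite{DT} gave the general form of the method, with an arbitrary function space and polynomial rates. They need moments of order greater than $2d$ and, for multiple mixing at rate $n^{-a}$, at least $a>2d+1$. In the H\"older case their result on polynomial rates also requires $\alpha<\theta$, which excludes Lipschitz observables. The later extensions \cite{DDT1,DDT2} to function-indexed and sequential processes are designed for exponential rates. We know of no published improvement of the conditions of \cite{DT} in their own setting, and of no lower bounds.

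Here we find the exact range of validity of both main theorems of \cite{DT}. The dimension plays no role in either. For multiple mixing, the critical exponent is a piecewise linear function of one regularity parameter, with infinitely many changes of slope. For Lipschitz observables and Lipschitz $F$ it equals $5/2$.

The proofs keep the idea of \cite{DDV} of chaining with functions from $\cG$. We first split orthants into dyadic boxes, as in \cite[Chapter 7]{Rio}, but we give the boxes equal mass, as in the range trees of \cite{Ben}. Hall's marriage theorem then lets us approximate these boxes in $\cG$ with errors of bounded overlap. To reach the critical mixing rate, we do not expand high moments of the partial sums. We only estimate products of squares of sums over separated blocks, in the spirit of the criterion in \cite[Theorem 15.6]{Bil}. The counterexamples exploit that $2m$-wise independent signs $\sigma_1,\ldots,\sigma_N$ can all agree with probability of order $N^{-m}$ \cite{BGP,PYY}. Limited independence was used against the ordinary CLT by Bradley and Pruss \cite{BP}.

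\section{Conditions and Statement of Main Results}

\subsection{Conditions}

The conditions below are those of \cite{DT}. Let $\cG$ be a vector space of measurable functions $\R^d\to\R$ which contains the constants and carries a seminorm $\|\cdot\|_\cG$. We write $\|f\|_r$ for the norm in $L^r(\mu)$ if $r<\infty$, $\|f\|_\infty$ for the supremum norm, and
\[
\bar f:=f-\mu f,\qquad S_n(f):=\sum_{t=1}^n\bar f(X_t),\qquad Z_n(f):=n^{-1/2}S_n(f).
\]

\subsubsection{Central Limit Theorem}
We say that the \emph{CLT holds under} $\cG$ if, for every bounded $f\in\cG$, $Z_n(f)$ converges in distribution to a centered, possibly degenerate, normal law.

\subsubsection{Moment Bounds and Multiple Mixing}
Let $r\in[1,\infty)$, let $p\ge1$ be an integer and let $\Phi_1,\ldots,\Phi_p:[0,\infty)\to[0,\infty)$ be nondecreasing. The moment bound under consideration is
\begin{equation}\label{moment}
\E|S_n(f)|^{2p}\le C\sum_{i=1}^p n^i\,\|\bar f\|_r^i\,\Phi_i(\|\bar f\|_\cG)\qquad(n\ge1,\ f\in\cG,\ \|f\|_\infty\le1).
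\end{equation}

\begin{definition}
The process is \emph{$(a,r)$-multiple mixing} with respect to $\cG$ if for each $q\ge2$ there is $C_q<\infty$ such that
\begin{equation}\label{mm}
\Bigl|\Cov\Bigl(\prod_{i\le j}f(X_{t_i}),\prod_{i>j}f(X_{t_i})\Bigr)\Bigr|\le C_q\|f\|_r\|f\|_\cG\,(1+t_{j+1}-t_j)^{-a}
\end{equation}
whenever $t_1\le\ldots\le t_q$, $1\le j<q$, $f\in\cG$, $\mu f=0$ and $\|f\|_\infty\le1$.
\end{definition}

\subsubsection{Approximation of Indicator Functions}
Inequalities between vectors are meant coordinatewise. Let $F_i$ be the marginal distribution functions and $w_{F_i}$ their moduli of continuity, with $w_{F_i}(\infty)=1$.

\begin{definition}
A nondecreasing function $\Psi:[0,\infty)\to[0,\infty)$ is a \emph{$\cG$-$F$-control} if for all $u<v$ in $[-\infty,\infty]^d$ there is $\phi_{(u,v)}\in\cG$ with
\[
\1_{(-\infty,u]}\le\phi_{(u,v)}\le\1_{(-\infty,v]},\qquad
\|\phi_{(u,v)}\|_\cG\le\Psi\Bigl(\frac1{\min_i w_{F_i}(v_i-u_i)}\Bigr).
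\]
\end{definition}

\subsection{Main Theorems}

\begin{theorem}\label{T1}
Assume that:
\begin{enumerate}[(i)]
\item The CLT holds under $\cG$.
\item There is a $\cG$-$F$-control $\Psi$.
\item The bound \eqref{moment} holds, and $\Phi_i(2\Psi(z))=\mathcal O(z^{\gamma_i})$ as $z\to\infty$, with $\gamma_1,\ldots,\gamma_p\ge0$.
\end{enumerate}
Then the empirical CLT holds provided that
\begin{equation}\label{gamma}
\gamma_i<\frac ir+2(p-i)-1\qquad\text{for } i=1,\ldots,p .
\end{equation}
\end{theorem}

Theorem 1 of \cite{DT} has $-d$ in place of $-1$ in \eqref{gamma}. Accordingly it needs $p>rd$, where we need $p>r$.

Multiple mixing contains more information than the moment bound it implies. For $\beta\ge0$ set
\begin{equation}\label{astar}
a_*(\beta):=\min_{m=2,3,\ldots}\ \max\Bigl\{m+\frac\beta2,\ \frac{m(1+\beta)}{2m-1}\Bigr\}.
\end{equation}

\begin{theorem}\label{T2}
Assume that:
\begin{enumerate}[(i)]
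\item The CLT holds under $\cG$.
\item There is a $\cG$-$F$-control with $\Psi(z)=\mathcal O(z^\kappa)$, where $\kappa\ge0$.
\item The process is $(a,r)$-multiple mixing with respect to $\cG$.
\end{enumerate}
Then the empirical CLT holds provided that $a>a_*(\kappa+1-1/r)$.
\end{theorem}

Neither range of parameters can be enlarged, even by a boundary point.

\begin{theorem}\label{T3}
Let $d\ge1$ and $r\in[1,\infty)$.
\begin{enumerate}[(a)]
\item Let $p\ge1$ and $\gamma_1,\ldots,\gamma_p\ge0$ be such that \eqref{gamma} fails for some $i$. Then there are a process and a space $\cG$ satisfying (i)--(iii) of Theorem \ref{T1} for which the empirical CLT fails.
\item Let $\kappa\ge0$ and $a=a_*(\kappa+1-1/r)$. Then there are a process and a space $\cG$ satisfying (i)--(iii) of Theorem \ref{T2} for which the empirical CLT fails.
\end{enumerate}
\end{theorem}

\begin{remark}
The first entry of the maximum in \eqref{astar} increases with $m$ and the second decreases. Comparing them gives $a_*(\beta)=2+\beta/2$ for $0\le\beta\le8$ and, for $m\ge2$,
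\[
a_*(\beta)=\begin{cases}
m(1+\beta)/(2m-1),&4m(m-1)\le\beta\le4m^2-2,\\
m+1+\beta/2,&4m^2-2\le\beta\le4m(m+1).
\end{cases}
\]
\end{remark}

\begin{remark}
Theorem 2 of \cite{DT} assumes a nonincreasing rate $\Theta$ with $\sum_n n^{2p-2}\Theta(n)<\infty$, where $p>rd$, together with $\kappa<1/r-d/p$. Then \eqref{mm} holds with $a=2p-1\ge2d+1$, whereas $a_*(\kappa+1-1/r)<5/2$. So that result is contained in Theorem \ref{T2}, which also removes the restriction on $\kappa$.
\end{remark}

Section \ref{S3} deals with H\"older observables. Theorem \ref{T1} is proved in Section \ref{S4} and the positive results on multiple mixing in Section \ref{S5}. All counterexamples are constructed in Section \ref{S6}.

\section{Applications}\label{S3}

\subsection{H\"older continuous functions}

Let $\Ha$ be the space of bounded $\alpha$-H\"older functions on $\R^d$, normed by the sum of the supremum norm and the H\"older constant. Suppose that $F$ is $\theta$-H\"older. Take for $\phi_{(u,v)}$ a product of $d$ functions, the $i$-th of which decreases linearly from $1$ to $0$ on a subinterval of $[u_i,v_i]$ of length $\min\{1,v_i-u_i\}$. This gives the control
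\begin{equation}\label{Hcontrol}
\Psi(z)=C(1+z^{\alpha/\theta}),
\end{equation}
so Theorem \ref{T2} applies with $\kappa=\alpha/\theta$. For this space we can also remove the dependence on $r$.

\begin{theorem}\label{T4}
Let $d\ge1$, $r\in[1,\infty)$ and $\alpha,\theta\in(0,1]$. Consider the stationary $\R^d$-valued processes which have a $\theta$-H\"older distribution function, satisfy the CLT under $\Ha$, and are $(a,r)$-multiple mixing with respect to $\Ha$.
\begin{enumerate}[(a)]
\item If $a>a_*(\alpha/\theta)$, all of them satisfy the empirical CLT.
\item If $a\le a_*(\alpha/\theta)$, at least one of them does not.
\end{enumerate}
\end{theorem}

\begin{example}
Let $F$ be Lipschitz and $r=1$. For $\alpha=1/2$, Corollary 1 of \cite{DT} needs $a>4d+1$, while the exact condition is $a>9/4$. For $\alpha=1$ that corollary does not apply, and the exact condition is $a>5/2$.
\end{example}

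\subsection{Causal functions of independent variables}

Let $X_t=G(\xi_t,\xi_{t-1},\ldots)$ with $(\xi_t)_{t\in\Z}$ i.i.d. Wu's coefficient $\delta_{t,s}$ \cite{Wu} is the $L^s$-distance between $X_t$ and the variable obtained by replacing $\xi_0,\xi_{-1},\ldots$ with independent copies.

\begin{corollary}
If $F$ is $\theta$-H\"older and $\delta_{t,s}=\mathcal O(t^{-b})$ for some $s>1$ and $b>a_*(1/\theta)$, then the empirical CLT holds.
\end{corollary}

\begin{proof}
By Proposition 2 of \cite{DT}, the process is $(b,r)$-multiple mixing with respect to $\mathcal H_1$, where $r=s/(s-1)$. By Proposition 3 of \cite{DT}, summability of $\delta_{t,s}$ gives the CLT under $\mathcal H_1$. Apply Theorem \ref{T4}(a).
\end{proof}

For $\theta\ge1/8$ the condition reads $b>2+1/(2\theta)$. The exponent required in \cite{DT} for linear processes exceeds $4r^2d/\theta$. We do not claim that the corollary is optimal, since causal processes admit couplings that \eqref{mm} does not capture; compare \cite{Ded,PR}.

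\section{Proof of Theorem \ref{T1}}\label{S4}

We shall use the following approximation principle, which is Theorem 2 of \cite{DDV}.

\begin{proposition}\label{P1}
Let $V_n$, $V_{n,l}$ and $V^{(l)}$ be random elements of a complete separable metric space with metric $\rho$. Suppose that $V_{n,l}\to V^{(l)}$ in distribution for every $l$, and that $\lim_l\limsup_n\P(\rho(V_n,V_{n,l})>\eps)=0$ for every $\eps>0$. Then $V_n$ and $V^{(l)}$ converge in distribution to a common limit.
\end{proposition}

In this section and the next, $C$ and $\delta$ denote positive constants which may change from line to line. They depend only on the process, the space $\cG$ and the fixed parameters. Up to Proposition \ref{P2} we only assume that a control $\Psi$ exists.

A \emph{box} is a set $\R^d\cap\prod_i(u_i,v_i]$, where infinite endpoints are allowed. Since the $F_i$ are continuous, any box of positive mass can be cut by a hyperplane $\{x_i=c\}$ into two boxes of equal mass. Fix such a cut for each box and each direction $i$. For a word $w=i_1\ldots i_k$ in the letters $1,\ldots,d$, let $\cP_w$ be the partition obtained from $\R^d$ by cutting in direction $i_1$, then cutting both pieces in direction $i_2$, and so on. Its elements are the \emph{cells} of \emph{level} $|w|=k$, and each has mass $2^{-k}$.

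Write $i^k$ for the letter $i$ repeated $k$ times. The cells of $\cP_{i^k}$ are called \emph{strips}. They are ordered along the $i$-th axis, so a strip has at most two neighbours.

For a nonempty bounded box $A=\prod_i(y_i^-,y_i^+]$, let $N_k(A)$ be the union of the strips of level $k$ containing the hyperplanes $\{x_i=y_i^\pm\}$ and of their neighbours. Thus $\mu(N_k(A))\le6d\,2^{-k}$.

\begin{lemma}\label{L1}
For every such $A$ and every $k\ge0$ there are $\psi^-,\psi^+\in\cG$ with
\[
\psi^-\le\1_A\le\psi^+,\qquad\psi^+-\psi^-\le2^d\1_{N_k(A)},\qquad\|\psi^\pm\|_\cG\le2^d\Psi(2^k).
\]
\end{lemma}

\begin{proof}
Let $y$ be a vertex of $A$, and let $T_i$ be the strip of level $k$ containing $\{x_i=y_i\}$. Put $\phi_y^-=\phi_{(u,v)}$, where $u_i,v_i$ are the endpoints of the lower neighbour of $T_i$. If one of these neighbours is missing, put $\phi^-_y=0$. Define $\phi_y^+$ in the same way from the upper neighbours, taking $(u_i,v_i)=(y_i,\infty)$ for a missing one. Then
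\[
0\le\phi_y^-\le\1_{(-\infty,y]}\le\phi_y^+\le1,\qquad\|\phi_y^\pm\|_\cG\le\Psi(2^k),
\]
and $\phi_y^-=\phi_y^+$ outside $N_k(A)$. Write $\1_A=\sum_y\pm\1_{(-\infty,y]}$ by inclusion and exclusion, and replace each indicator by $\phi_y^-$ or $\phi_y^+$ according to its sign.
\end{proof}

Many cells of a partition may have a face in the same hyperplane, and then the errors in Lemma \ref{L1} accumulate in one strip. We avoid this by moving the faces. A \emph{layer} of level $k$ over $\cP_w$ is an injective map from a subset of $\cP_w$ into some partition $\cP_{w'}$ with $|w'|=k$. We say that a family of sets $(E_B)_{B\in\cP_w}$ \emph{consists of the layers} $J_1,\ldots,J_N$ if $E_B=\bigcup_\nu J_\nu(B)$, undefined terms being empty. In that case $\mu(E_B)\le N2^{-k}$, and no point lies in more than $N$ of the sets $E_B$.

\begin{lemma}\label{L2}
For each word $w$ and each $k\ge|w|$ there are functions $g_{B,k}\in\cG$, $B\in\cP_w$, and a family $(E_B)$ consisting of at most $8d$ layers of level $k$, such that
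\[
0\le\1_B-g_{B,k}\le(2^d+1)\1_{E_B},\qquad\|g_{B,k}\|_\cG\le2^d\Psi(2^k).
\]
For $k=|w|$ one can take $g_{B,k}=0$.
\end{lemma}

\begin{proof}
If $k=|w|$, take $E_B=B$. Let $k>|w|$. Denote by $B^{i,-}$ and $B^{i,+}$ the lowest and the highest cell of $\cP_{wi^{k-|w|}}$ inside $B$.

Fix $i$ and a sign. The sets $B^{i,\pm}$, $B\in\cP_w$, are disjoint and have mass $2^{-k}$. Hence any $s$ of them together meet at least $s$ strips of $\cP_{i^k}$. By Hall's marriage theorem, we can assign to them pairwise distinct strips, each meeting the set to which it is assigned. Let $y_i^\pm(B)$ be the $i$-th coordinate of a point of this intersection.

The box $A_B=\prod_i(y_i^-(B),y_i^+(B)]$ is contained in $B$, and $B\setminus A_B$ is covered by the $2d$ cells $B^{i,\pm}$. Let $g_{B,k}$ be the function $\psi^-$ of Lemma \ref{L1} for $A_B$, and let $E_B$ be the union of $N_k(A_B)$ and these cells. The cells form $2d$ layers. The assigned strips, their lower neighbours and their upper neighbours form $6d$ more.
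\end{proof}

Put $g_{B,k}=0$ for $k\le|w|$. For $k>|w|$ define the family
\[
\cF_{w,k}:=(f_{B,k})_{B\in\cP_w},\qquad f_{B,k}:=g_{B,k}-g_{B,k-1}.
\]
A layer of level $k-1$ splits into two layers of level $k$. So there are at most $24d$ layers $J_\nu$ of level $k$ such that
\begin{equation}\label{dict}
|f_{B,k}|\le C\sum_\nu\1_{J_\nu(B)},\qquad\|\bar f_{B,k}\|_r\le C2^{-k/r},\qquad\|f_{B,k}\|_\cG+\|\bar f_{B,k}\|_\cG\le C(1+\Psi(2^k)).
\end{equation}
Call a word \emph{sorted} if it has the form $1^{k_1}\ldots d^{k_d}$. For $k\ge1$, let $\cD_k$ be the union of the families $\cF_{w,k}$ with $w$ sorted and $|w|<k$. There are at most $k^d$ such families, whence
\begin{equation}\label{card}
\#\cD_k\le k^d2^k .
\end{equation}
The set $\cD_k$ will replace the grid of order $2^{dk}$ functions used in \cite{DT}.

\begin{lemma}\label{L3}
Every box $A$ contains a collection $\mathcal C(A)$ of disjoint cells whose union has mass $\mu(A)$. All of them come from partitions $\cP_w$ with $w$ sorted, and at most $2^d$ come from each.
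\end{lemma}

\begin{proof}
Let $(u_i,v_i]$ be the sides of $A$. Among the cells of the partitions $\cP_{1^k}$, $k\ge0$, select the maximal ones contained in the slab $\{u_1<x_1\le v_1\}$. For each $k$, at most two cells meet the slab without being contained in it. A selected cell of level $k+1$ is a half of one of these two, and each of them has at most one selected half. So at most two cells are selected at each level. The uncovered part of the slab lies in two cells of level $k$ for every $k$, so it is a null set. Repeat the selection in direction $2$ inside each selected cell, and continue up to direction $d$.
\end{proof}

Set $g_k^A:=\sum_{B\in\mathcal C(A)}g_{B,k}$. Only cells of level less than $k$ contribute. Hence, for fixed $k$, the $g_k^A$ range over a finite set of bounded functions in $\cG$, and
\begin{equation}\label{small}
g_k^A=0\quad\text{if }\mu(A)\le2^{-k}.
\end{equation}
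For $k\ge1$, the difference $g_k^A-g_{k-1}^A$ is a sum of at most $2^dk^d$ members of $\cD_k$. Moreover,
\begin{equation}\label{minor}
g_k^A\le\1_A,\qquad\mu(\1_A-g_k^A)\le Ck^d2^{-k}+2^d\sum_{l\ge k}(l+1)^d2^{-l}\le Ck^d2^{-k}.
\end{equation}
Given $\eta\in(0,1/2]$ and $n\ge4$, put $K_n:=\lfloor(2-\eta)^{-1}\log_2n\rfloor$ and, for $0\le l\le K_n$,
\[
\Delta_n(l):=\sum_{l<k\le K_n}k^d\max_{f\in\cD_k}|Z_n(f)|+\sqrt n\,K_n^d\,2^{-K_n}.
\]
The last term tends to $0$. Since $Z_n(h)\ge-\sqrt n\,\mu h$ for $h\ge0$, we obtain for all boxes $A$
\begin{equation}\label{lower}
|Z_n(g^A_{K_n}-g_l^A)|\le C\Delta_n(l),\qquad Z_n(\1_A-g_l^A)\ge-C\Delta_n(l).
\end{equation}
The complement of a box is a disjoint union of at most $2d$ boxes, and $Z_n(1)=0$. So the case $l=0$ gives
\begin{equation}\label{supbox}
\sup_A|Z_n(\1_A)|\le C\Delta_n(0).
\end{equation}

\begin{proposition}\label{P2}
Assume the CLT under $\cG$. Suppose that for some $\eta\in(0,1/2]$ and $\delta>0$,
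\begin{equation}\label{crit}
\E\max_{f\in\cD_k}|Z_n(f)|\le C2^{-\delta k}\qquad\text{whenever } n\ge2^{(2-\eta)k}.
\end{equation}
Then the empirical CLT holds.
\end{proposition}

\begin{proof}
By \eqref{crit}, $\eps_l:=\limsup_n\E\Delta_n(l)$ tends to $0$. For each $x$, partition $\R^d$ into boxes $A_0=(-\infty,x],A_1,\ldots,A_d$, and put $h_{x,k}:=1-\sum_{i=0}^dg_k^{A_i}\ge0$. The $d+1$ numbers $Z_n(\1_{A_i}-g_l^{A_i})$ are at least $-C\Delta_n(l)$, and their sum is $Z_n(h_{x,l})$. Therefore
\[
|U_n(x)-Z_n(g_l^{(-\infty,x]})|\le C\Delta_n(l)+|Z_n(h_{x,l})|.
\]
For fixed $l$, there is a finite set $T_l$ such that each $h_{x,l}$ equals some $h_{y,l}$ with $y\in T_l$. By \eqref{lower}, $|Z_n(h_{y,l})|\le C\Delta_n(l)+|Z_n(h_{y,K_n})|$. By \eqref{minor}, $\E|Z_n(h_{y,K_n})|\le2\sqrt n\,\mu h_{y,K_n}\to0$. Consequently
\begin{equation}\label{approx}
\limsup_n\E\sup_x|U_n(x)-Z_n(g_l^{(-\infty,x]})|\le C\eps_l .
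\end{equation}
The process $x\mapsto Z_n(g_l^{(-\infty,x]})$ is constant on the sets of a finite partition which does not depend on $n$. By the Cram\'er--Wold device it has a centered Gaussian limit. By \eqref{approx} and Proposition \ref{P1}, the finite-dimensional distributions of $U_n$ have centered Gaussian limits. Also, \eqref{approx} verifies the finite partition criterion for asymptotic tightness. Hence $U_n$ converges to a tight centered Gaussian process $W$ \cite[Theorems 1.5.4 and 1.5.6]{VW}.

If $\mu(A)\le2^{-l}$, then $Z_n(\1_A)\ge-C\Delta_n(l)$ by \eqref{small} and \eqref{lower}. As $Z_n(\1_A)$ is centered, $\E|Z_n(\1_A)|\le2C\E\Delta_n(l)$. If $\max_i|F_i(x_i)-F_i(y_i)|\le2^{-l}$, then $\1_{(-\infty,x]}-\1_{(-\infty,y]}$ is a signed sum of the indicators of $d$ such boxes, so $\E|W(x)-W(y)|\le C\eps_l$. Thus $W$ is continuous in $L^1$ and, being Gaussian, in $L^2$. The paths of a tight Gaussian process are almost surely uniformly continuous for its $L^2$-semimetric \cite[Example 1.5.10]{VW}. They are therefore continuous.
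\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{dict} there is $c>0$ such that $\|cf\|_\infty\le1$ and $\|c\bar f\|_\cG\le\max\{1,2\Psi(2^k)\}$ for all $k$ and $f\in\cD_k$. Apply \eqref{moment} to $cf$ and use \eqref{card}. For $n\ge2^{(2-\eta)k}$ this gives
\[
\E\max_{f\in\cD_k}|Z_n(f)|^{2p}\le Ck^d2^k\sum_{i=1}^pn^{i-p}2^{k(\gamma_i-i/r)}\le Ck^d\sum_{i=1}^p2^{k(1+\gamma_i-i/r-(2-\eta)(p-i))}.
\]
By \eqref{gamma}, all exponents are negative if $\eta$ is small. So \eqref{crit} holds.
\end{proof}

\section{Proof of Theorem \ref{T2} and Theorem \ref{T4}(a)}\label{S5}

Put $\beta=\kappa+1-1/r$ in the case of Theorem \ref{T2} and $\beta=\alpha/\theta$ in the case of Theorem \ref{T4}. Fix an integer $m\ge2$ with
\begin{equation}\label{am}
a>m+\frac\beta2,\qquad a>\frac{m(1+\beta)}{2m-1}.
\end{equation}
Write $\Theta(n)=(1+n)^{-a}$ and $P_n(A)=\P(X_0\in A,X_n\in A)$. For given $t_1\le\ldots\le t_q$ and $j<q\le2m$, let $\Gamma(f)$ be the covariance in \eqref{mm} with $\bar f$ in place of $f$. The two cases differ only in the proof of the first lemma.

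\begin{lemma}\label{L4}
For all $w$ and $k>|w|$,
\begin{equation}\label{sumcov}
\sum_{f\in\cF_{w,k}}|\Gamma(f)|\le C2^{\beta k}\,\Theta(t_{j+1}-t_j).
\end{equation}
Moreover, there is $C_0\ge1$ such that $e_n(J):=(P_n(J)-C_0\mu(J)^2)_+$ satisfies, for all $w$ and $n\ge0$,
\begin{equation}\label{excess}
\sum_{J\in\cP_w}e_n(J)\le C2^{\beta|w|}\,\Theta(n).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Case of Theorem \ref{T2}.} By \eqref{dict} and \eqref{mm}, applied after multiplication by a constant, each of the at most $2^k$ terms in \eqref{sumcov} is bounded by $C2^{k(\kappa-1/r)}\Theta(t_{j+1}-t_j)$. This gives \eqref{sumcov}. Now let $k=|w|$, $J\in\cP_w$, and let $A\subset J$ be a bounded box. With $\psi^+$ from Lemma \ref{L1},
\[
P_n(A)\le(\mu\psi^+)^2+|\Cov(\psi^+(X_0),\psi^+(X_n))|\le C_04^{-k}+C2^{k(\kappa-1/r)}\Theta(n).
\]
Let $A$ increase to $J$ and sum over $J$.

\emph{Case of Theorem \ref{T4}.} Let $h_1,\ldots,h_N$ satisfy $\|h_s\|_\infty\le C$ and $\|h_s\|_{\Ha}\le C2^{\beta k}$, and suppose that at most $C$ of them are nonzero at any point. We claim that
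\begin{equation}\label{diag}
\sum_s|\Gamma(h_s)|\le C2^{\beta k}\Theta(t_{j+1}-t_j).
\end{equation}
For $\xi\in[-1,1]^N$, the function $\sum_s\xi_sh_s$ is bounded by $C$. Its H\"older norm is at most $C2^{\beta k}$, since boundedly many terms contribute to any increment. By \eqref{mm}, the $q$-homogeneous polynomial $Q(\xi)=\Gamma(\sum_s\xi_sh_s)$ is bounded on the cube by the right-hand side of \eqref{diag}.

We now use the classical estimate for the diagonal coefficients of a polynomial (cf.\ \cite{AG}). By polarization, the associated symmetric $q$-linear form $\check Q$ obeys the same bound up to a factor $q^q/q!$. Let $\xi^1,\ldots,\xi^{q-1}$ be independent vectors of independent fair signs, and put $\xi^q_s=\operatorname{sign}(\Gamma(h_s))\,\xi_s^1\cdots\xi_s^{q-1}$. Then $\E\check Q(\xi^1,\ldots,\xi^q)=\sum_s|\Gamma(h_s)|$, which proves \eqref{diag}. In view of \eqref{Hcontrol} and \eqref{dict}, this yields \eqref{sumcov}.

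For \eqref{excess}, let $k=|w|$ and $\rho=c2^{-k/\theta}$, with $c$ so small that $w_{F_i}(\rho)\le2^{-k}$ for all $i$ and $k$. Put $h_J=(1-\operatorname{dist}(\cdot,J)/\rho)_+$, using the maximum norm. Then $h_J\ge\1_J$, $\mu h_J\le(1+2d)2^{-k}$ and $\|h_J\|_{\Ha}\le C2^{\beta k}$.

To bound the overlap, associate with the cell $J$ with sides $(u_i,v_i]$ the open box $J^\circ=\prod_i(F_i(u_i),F_i(v_i))$. These boxes are disjoint, and their sides have length at least $\mu(J)=2^{-k}$. If $h_J(x)>0$, then $J^\circ$ contains an open cube of side $2^{-k}$ inside the cube of side $4\cdot2^{-k}$ centered at $(F_i(x_i))_i$. So at most $4^d$ of the $h_J$ are nonzero at $x$. Now \eqref{excess} follows from $P_n(J)\le\E h_J(X_0)h_J(X_n)$ and \eqref{diag} with $q=2$.
\end{proof}

The next lemma is where the second inequality in \eqref{am} enters. Let
\[
\sigma^2(f):=\sum_{n\ge0}|\Cov(f(X_0),f(X_n))|.
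\]

\begin{lemma}\label{L5}
For all $w$ and $k>|w|$ we have $\sum_{f\in\cF_{w,k}}\sigma^{2}(f)^m\le C2^{-\delta k}$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $J$ range over an arbitrary partition $\cP_{w'}$ of level $k$, and put $V(J)=\sum_{n\ge0}e_n(J)$. We show that
\begin{equation}\label{V}
\sum_JV(J)^m\le C2^{-\delta k}.
\end{equation}
For every $l\ge0$ we have
\begin{equation}\label{levels}
\sum_Je_n(J)\le C\bigl(2^{-l}+2^{\beta l}\Theta(n)\bigr),\qquad
\sum_{J:\,e_n(J)>2C_04^{-l}}e_n(J)\le C2^{\beta l}\Theta(n).
\end{equation}
For $l\ge k$ this is immediate from \eqref{excess}. For $l<k$, let $J'$ range over the partition given by the first $l$ letters of $w'$. Then
\[
\sum_{J\subset J'}e_n(J)\le P_n(J')\le C_04^{-l}+e_n(J').
\]
If some $J\subset J'$ has $e_n(J)>2C_04^{-l}$, it follows that $P_n(J')\le2e_n(J')$. Summing over $J'$ and using \eqref{excess} gives both bounds.

Let $l_n=\lfloor(1+\beta)^{-1}\log_2(1/\Theta(n))\rfloor$, so that $2^{\beta l_n}\Theta(n)\le2^{-l_n}$. Use the first bound in \eqref{levels} for the cells with $e_n(J)\le2C_04^{-l_n}$. Use the second for those with $2C_04^{-l}<e_n(J)\le2C_04^{1-l}$, $1\le l\le l_n$. This gives
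\begin{align*}
\sum_Je_n(J)^m&\le C2^{-(2m-1)l_n}+C\Theta(n)\sum_{l=1}^{l_n}2^{(\beta-2m+2)l}\\
&\le C(1+l_n)\bigl(\Theta(n)+\Theta(n)^{(2m-1)/(1+\beta)}\bigr).
\end{align*}
By \eqref{am}, the $\ell^m$-norm of $(e_n(J))_J$ is therefore at most $C(1+n)^{-1-\delta}$. It is also at most $2^{-k/2}$, because $e_n(J)\le2^{-k}$ and $m\ge2$. We obtain \eqref{V} from Minkowski's inequality, using the latter bound for $n\le2^{k/4}$ and the former otherwise.

\emph{Step 2.} For $f=f_{B,k}$ put $V(f)=\sum_\nu V(J_\nu(B))$, with the layers from \eqref{dict}. Layers are injective, so \eqref{V} gives $\sum_fV(f)^m\le C2^{-\delta k}$. For any integer $T\ge1$,
\begin{align*}
\sum_{n<T}\E|f(X_0)f(X_n)|&\le\frac1T\E\Bigl(\sum_{t=1}^{2T}|f(X_t)|\Bigr)^2\le\frac CT\sum_\nu\E\Bigl(\sum_{t=1}^{2T}\1_{J_\nu(B)}(X_t)\Bigr)^2\\
&\le C\sum_\nu\sum_{n<2T}P_n(J_\nu(B))\le C\bigl(V(f)+T4^{-k}\bigr).
\end{align*}
Choose $a'<a$ which still satisfies \eqref{am}, and put $H(f)=\sum_{n\ge1}n^{a'-1}|\Cov(f(X_0),f(X_n))|$. By \eqref{sumcov}, $\sum_fH(f)\le C2^{\beta k}$. Since $(\mu f)^2\le C4^{-k}$, we have
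\[
\sigma^2(f)\le C\bigl(V(f)+T4^{-k}\bigr)+T^{1-a'}H(f).
\]
The choice $T=1+\lfloor(4^kH(f))^{1/a'}\rfloor$ yields
\[
\sigma^2(f)\le C\bigl(V(f)+4^{-k}+4^{-k}(4^kH(f))^{1/a'}\bigr).
\]
There are at most $2^k$ functions $f$, and $m<a'$. So H\"older's inequality gives
\[
\sum_f4^{-km}(4^kH(f))^{m/a'}\le C2^{k(1-2m+m(1+\beta)/a')}.
\]
The exponent is negative by the choice of $a'$, and the lemma follows.
\end{proof}

By the first inequality in \eqref{am}, we can fix $\eta\in(0,1/2]$ with $(2-2\eta)(a-m)>\beta$. Set
\[
R:=(4m)^4,\qquad n_k:=R\,2^{(2-2\eta)k},\qquad M_k(n):=\Bigl\|\max_{f\in\cD_k}|Z_n(f)|\Bigr\|_{L^{2m}(\P)}.
\]

\begin{lemma}\label{L6}
If $n\ge n_k$, then $M_k(n)\le\frac12M_k(\lfloor n/R\rfloor)+C2^{-\delta k}$.
\end{lemma}

\begin{proof}
Let $L=\lfloor n/R\rfloor$. Let $Y_1(f),\ldots,Y_R(f)$ be the sums of $\bar f(X_t)$ over the first $R$ consecutive blocks of length $L$, and let $Y^*(f)$ be the $2m$-th largest of their absolute values. Then
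\begin{equation}\label{split}
|S_n(f)|\le2m\max_b|Y_b(f)|+RY^*(f)+CR.
\end{equation}
By stationarity, the first term contributes to $M_k(n)$ at most
\[
2mR^{1/(2m)}(L/n)^{1/2}M_k(L)\le2mR^{-1/4}M_k(L)=\tfrac12M_k(L).
\]
The last term contributes at most $C2^{-k/2}$.

Among any $2m$ blocks there are $m$ of which no two are adjacent. Hence $Y^*(f)^{2m}\le\sum Y_{b_1}^2\cdots Y_{b_m}^2$, where the sum runs over the boundedly many $m$-tuples with $b_{j+1}\ge b_j+2$. With $v=\E Y_1^2$,
\[
\E\bigl(Y_{b_1}^2\cdots Y_{b_m}^2\bigr)=v^m+\sum_{j=1}^{m-1}v^{j-1}\Cov\bigl(Y_{b_j}^2,\,Y_{b_{j+1}}^2\cdots Y_{b_m}^2\bigr).
\]
We use $v\le2L\sigma^2(f)$ in the first term and $v\le CL^2$ in the others. The $j$-th covariance is a sum of $L^{2(m-j+1)}$ terms $\Gamma(f)$, each with a gap larger than $L$. By Lemma \ref{L5} and \eqref{sumcov},
\[
n^{-m}\sum_{f\in\cD_k}\E Y^*(f)^{2m}\le Ck^d\bigl(2^{-\delta k}+L^{m-a}2^{\beta k}\bigr).
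\]
Since $L\ge\frac122^{(2-2\eta)k}$, the right-hand side decreases exponentially in $k$. This bounds the contribution of the middle term of \eqref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} and Theorem \ref{T4}(a)]
Put
\[
D(n):=\max_{L\le n}\Bigl\|\sup_A|Z_L(\1_A)|\Bigr\|_{L^{2m}(\P)}\le\sqrt n,
\]
where $A$ ranges over all boxes. For $f\in\cD_k$, the first bound in \eqref{dict} gives
\[
|Z_L(f)|\le C\sup_A|Z_L(\1_A)|+C\sqrt L\,2^{-k}.
\]
Hence $M_k(L)\le C(1+D(L))$ for $L<n_k$.

Let $n\ge2^{(2-\eta)k}$. Apply Lemma \ref{L6} repeatedly until the sample size $L=\lfloor n/R^j\rfloor$ is smaller than $n_k$. Then $R^j\ge n/(2n_k)\ge2^{\eta k}/(2R)$, so $2^{-j}\le C2^{-\delta k}$. Therefore
\begin{equation}\label{boot}
M_k(n)\le C2^{-\delta k}\bigl(1+\min\{D(n),\sqrt{n_k}\}\bigr)\qquad(n\ge2^{(2-\eta)k}).
\end{equation}
Insert this in \eqref{supbox}. As $D$ is nondecreasing, we get for all $n$
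\[
D(n)\le C+C\sum_{k\ge1}k^d2^{-\delta k}\min\{D(n),\sqrt{n_k}\}.
\]
Choose $k_0$, independent of $n$, such that the terms with $k>k_0$ contribute at most $D(n)/2$. The other terms are bounded uniformly in $n$, so $\sup_nD(n)<\infty$. Now \eqref{boot} implies \eqref{crit}, and Proposition \ref{P2} applies.
\end{proof}

\section{Proof of Theorem \ref{T3} and Theorem \ref{T4}(b)}\label{S6}

\subsection{A common construction}\label{S61}

Let $\Omega=\{-1,1\}^{\{1,2,\ldots\}}$, with the uniform product measure $\lambda$. A \emph{cylinder} of level $k$ is obtained by fixing the first $k$ digits. Given $\theta\in(0,1]$, put $\rho=2^{-1/\theta}$ and
\[
\pi(y)=(1-\rho)\sum_{k\ge1}\rho^{k-1}\frac{1+y_k}2,\qquad\iota(y)=(\pi(y),\ldots,\pi(y))\in\R^d.
\]
The map $\pi$ sends the cylinders of level $k$ into intervals of length $\rho^k$ with disjoint interiors. So the image of $\lambda$ under $\iota$ has a $\theta$-H\"older distribution function. For $\theta=1$ its marginals are uniform on $[0,1]$. All our examples have the form $X_t=\iota(Y_t)$, where $(Y_t)_{t\in\Z}$ is stationary with marginal law $\lambda$.

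A \emph{block map of range $L$} is defined from i.i.d.\ uniform variables indexed by $\Z$: its value $b(t)$ is the position of the smallest variable in the window $(t-L,t]$. This is the winnowing device of \cite{SWA}. The map $b$ is nondecreasing. For $0\le h\le L$, we have $b(t)=b(t+h)$ exactly when the minimum over the union of the two windows lies in their intersection. Thus
\begin{equation}\label{block}
\P(b(t)=b(t+h))=\frac{L-h}{L+h}\quad(h\le L),\qquad\P(b(t)\ne b(t+h))\le\frac{2h}L\quad(h\ge0).
\end{equation}

Start from an i.i.d.\ sequence $Y^{(0)}$ with marginal $\lambda$, and from integers $1\le k_1<k_2<\ldots$ At stage $j$ we use
\[
k=k_j,\qquad\eps=\eps_j=2^{-k_j},\qquad n=n_j=4^{k_j},
\]
an integer $L=L_j\in[1,n]$, and laws $\nu_N=\nu_{j,N}$ on $\{-1,1\}^N$, $N\ge1$, whose coordinates are fair. Take new independent block maps $b$ and $s$, of ranges $L$ and $3n$. Let $I_t$ be the cylinder of level $k$ containing $Y_t^{(j-1)}$. For each cylinder $I$ of level $k$ and each $u\in\Z$, form the finite \emph{group}
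\[
\Lambda(I,u):=\{(I,b(t)):\ I_t=I,\ s(b(t))=u\}.
\]
Given all the preceding variables, attach signs to the elements of each group, listed in increasing order, according to $\nu_{\#\Lambda(I,u)}$ and independently for different groups. Define $Y_t^{(j)}$ by replacing digit $k+1$ of $Y_t^{(j-1)}$ with the sign attached to $(I_t,b(t))$. Each digit is changed at most once, so $Y_t=\lim_jY_t^{(j)}$ exists.

The new digit is fair given the earlier ones, and the later digits are still those of $Y^{(0)}$. Hence $Y^{(j)}$ and $Y$ have marginal $\lambda$. Generate the signs of $\Lambda(I,u)$ from a uniform variable indexed by $(j,I,u)$, and collect all random inputs with time index $t$ in one variable $\xi_t$. The $\xi_t$ are i.i.d., and the construction commutes with the shift, so all these processes are stationary. Note that $s(b(t))=u$ implies $u\le t<u+4n$. It follows by induction that $Y^{(j)}_t$ depends only on the $\xi_{t'}$ with $|t'-t|\le9n_j$. So $Y^{(j)}$ is $18n_j$-dependent.

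\begin{lemma}\label{L7}
Suppose that there is $c>0$ such that, at every stage,
\[
\nu_N(\{(1,\ldots,1)\})\ge c\eps\qquad\text{for }N\le N_0:=110\min\{n/L,\,n\eps\}.
\]
Then $(\iota(Y_t))_{t\ge0}$ does not satisfy the empirical CLT.
\end{lemma}

\begin{proof}
Consider one stage. By \eqref{block}, $s$ is constant on $[1-n,n]$ with probability at least $1/5$. Also by \eqref{block}, the expected number of values of $b$ on $(-2n,3n]$ is at most $11n/L$. So, with probability at least $1/10$, $s$ has a constant value $u$ on $[1-n,n]$ and $b$ takes at most $110n/L$ values on $(-2n,3n]$.

On this event, $s(b(t))=u$ holds for all $t\in[1,n]$ and for no $t$ outside $(-2n,3n]$. At least half of the $1/\eps$ cylinders $I$ are visited at most $10n\eps$ times during $(-2n,3n]$. For these, $\#\Lambda(I,u)\le N_0$. With conditional probability at least $1-(1-c\eps)^{1/(2\eps)}\ge1-e^{-c/2}$, one of these groups carries no sign $-1$. Then a cylinder of level $k+1$ contains none of $Y_1,\ldots,Y_n$.

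Almost surely on this event, the increment of $x\mapsto U_n(x,\infty,\ldots,\infty)$ over the corresponding interval of length $\rho^{k+1}$ equals $-\sqrt n\,\eps/2=-1/2$. The probability is bounded below uniformly in $j$, and the lengths tend to $0$. This excludes a limit with continuous paths.
\end{proof}

For Theorem \ref{T3} we take $\theta=1$ and use the following approximations of indicators. Given $u<v$, let $z=1/\min_i w_{F_i}(v_i-u_i)\ge1$, and choose $k$ with $z\le2^k<2z$. Pick $y_i\in2^{-k}\Z\cap(u_i,v_i]$ and set
\begin{equation}\label{step}
\phi_{(u,v)}(x):=\prod_i\1_{\{x_i<y_i\}}.
\end{equation}
Then $\phi_{(u,v)}\circ\iota$ is a.e.\ constant on every cylinder of level at least $k$, and on all but at most one cylinder of each lower level.

\subsection{Proof of Theorem \ref{T3}(a)}

Fix $i$ with $\gamma:=i/r+2(p-i)-1\le\gamma_i$. Take $k_j=j$ and $L_j=1$. Let $\nu_N$ be the mixture of the uniform law, with weight $1-\eps$, and of the two constant vectors, each with weight $\eps/2$. By Lemma \ref{L7} the empirical CLT fails.

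Let $\cG$ consist of the measurable $f$ for which $f\circ\iota$ is a.e.\ equal to a function of finitely many digits. For such $f$ the sequence $f(X_t)$ is finitely dependent and a.s.\ bounded, so the CLT holds \cite{HR}. We identify $f$ with $f\circ\iota$. For a cylinder $I$ of level $k_j$, put
\[
h_I(y)=y_{k_j+1}\1_I(y),\qquad v_I=\eps_j^{-1}\int fh_I\,d\lambda .
\]

The process can be realized as follows. Let $e_{I,u}$ be independent variables, equal to $1$ and $-1$ with probability $\eps_j/2$ each and to $0$ otherwise. Let $s_j$ be the map $s$ of stage $j$. At that stage the digit is replaced by $e_{I_t,s_j(t)}$ if this is nonzero, and is kept otherwise. We condition on all the maps $s_j$; the bounds below are uniform in them. Given also $\mathcal E=\sigma(e_{I,u}:I,u)$, the $Y_t$ are independent, and $Y_t^{(j)}$ has $\lambda$-density
\[
\varrho_{j,t}=\prod_{l\le j}\Bigl(1+\sum_{I\text{ of level }k_l}e_{I,s_l(t)}h_I\Bigr).
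\]
For each $y$ we have $\E\varrho_{j,t}(y)^{2p}\le\prod_l(1+4^p\eps_l)\le C$.

We use the Burkholder--Rosenthal inequality \cite{Bur}: for martingale differences $d_l$,
\[
\E\Bigl|\sum_ld_l\Bigr|^{2p}\le C\,\E\Bigl(\sum_l\E(d_l^2\mid\text{past})\Bigr)^p+C\sum_l\E|d_l|^{2p}.
\]
Let $f\in\cG$ be centered with $|f|\le2$. For arbitrary $n$ write $S_n(f)=S'+S''$, where $S''=\E(S_n(f)\mid\mathcal E)$. Minkowski's inequality and the bound on the densities give $\|\E(|f(Y_t)|\mid\mathcal E)\|_{L^p(\P)}\le C\|f\|_1$. Applying the inequality conditionally on $\mathcal E$, we get
\[
\E|S'|^{2p}\le C(n\|f\|_1)^p+Cn\|f\|_1 .
\]
Next, $\varrho_{j-1,t}$ has a constant value $\varrho_{j-1,t}(I)$ on each cylinder $I$ of level $k_j$, and
\[
S''=\sum_j\sum_{I,u}e_{I,u}c_{I,u},\qquad c_{I,u}=\eps_jv_I\sum_{1\le t\le n:\ s_j(t)=u}\varrho_{j-1,t}(I).
\]
Ordered by increasing $j$, this is a finite sum of martingale differences. Let $N_u$ be the number of times $t$ in the last sum. Then $\sum_uN_u=n$, $N_u\le\min\{n,3\eps_j^{-2}\}$ and $\|c_{I,u}\|_{L^{2p}(\P)}\le C\eps_j|v_I|N_u$. In particular, $\sum_uN_u^2\le3n\eps_j^{-2}$ and $\sum_uN_u^{2p}\le Cn^i\eps_j^{-2(2p-i)}$. Therefore
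\begin{equation}\label{Spp}
\E|S''|^{2p}\le C\Bigl(n\sum_j\eps_j\sum_Iv_I^2\Bigr)^p+Cn^i\sum_j\eps_j^{1-2(p-i)}\sum_I|v_I|^{2p}.
\end{equation}
By Bessel's inequality, the first term is at most $C(n\|f\|_2^2)^p\le C(n\|f\|_r)^p$.

Suppose that $\gamma>0$, and define the seminorm by
\[
\|f\|_\cG^{2p-i}:=\sum_j\eps_j^{-\gamma}\sum_I|v_I|^{2p-i}.
\]
Since $|v_I|\le\eps_j^{-1/r}\|f\|_r$, the last term of \eqref{Spp} is at most $Cn^i\|f\|_r^i\|f\|_\cG^{2p-i}$. Hence \eqref{moment} holds with $\Phi_i(x)=1+x^{2p-i}$ and $\Phi_l=1$ for $l\ne i$. The functions \eqref{step} satisfy $\|\phi_{(u,v)}\|_\cG^{2p-i}\le\sum_{l<k}2^{\gamma l}\le Cz^\gamma$. So $\Psi(z)=Cz^{\gamma/(2p-i)}$ is a control, and $\Phi_i(2\Psi(z))=\mathcal O(z^{\gamma_i})$.

If $\gamma\le0$, then $i=p\le r$. The functions $d_j=\sum_Iv_Ih_I$ are among the dyadic martingale differences of $f$, and the last term of \eqref{Spp} equals $Cn^p\sum_j\|d_j\|_{2p}^{2p}$. By the square function inequality $\|(\sum_jd_j^2)^{1/2}\|_{2p}\le C\|f\|_{2p}$ \cite{Bur}, this is at most $Cn^p\|f\|_{2p}^{2p}\le Cn^p\|f\|_r^p$. So \eqref{moment} holds with all $\Phi_l=1$, and we may use the zero seminorm. \qed

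\subsection{Proof of Theorem \ref{T3}(b) and Theorem \ref{T4}(b)}

We need signs of limited independence with a large atom, as in \cite{BGP,PYY}, but also with a bound on all higher correlations. Write $\sigma_A=\prod_{b\in A}\sigma_b$.

\begin{lemma}\label{L8}
For each $m\ge1$ there are $c,C>0$ with the following property. If $\eps>0$ and $N^m\eps\le110^m$, there is a law $\nu$ on $\{-1,1\}^N$ such that
\[
\nu(\{(1,\ldots,1)\})\ge c\eps,\qquad\nu(\sigma_A)=0\ \ (1\le\#A\le2m+1),\qquad|\nu(\sigma_A)|\le C\eps\ \ (A\ne\emptyset).
\]
\end{lemma}

\begin{proof}
For real $x$ and $\zeta^2=x$, let $Q_x$ be the real signed measure with density $\frac12\prod_b(1+\zeta\sigma_b)+\frac12\prod_b(1-\zeta\sigma_b)$ with respect to the uniform law $Q_0$. Then $Q_x(\sigma_A)=x^h$ if $\#A=2h$, and $Q_x(\sigma_A)=0$ if $\#A$ is odd. The measure $Q_1$ gives mass $1/2$ to each constant vector. For $x_l=-l/N$, $0\le l\le m$, the density of $Q_{x_l}$ is bounded in absolute value by $(1+l/N)^{N/2}\le e^{m/2}$.

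The Lagrange weights $w_l=\prod_{l'\ne l}(N+l')/(l'-l)$ satisfy $|w_l|\le(N+m)^m$ and $\sum_lw_lx_l^h=1$ for $0\le h\le m$. Put
\[
\nu:=Q_0-c\eps\sum_{l=0}^mw_lQ_{x_l}+c\eps Q_1 .
\]
The total mass is $1$. If $c=c(m)$ is small, the first two terms together form a nonnegative measure. This gives the first two assertions. If $\#A=2h>2m$, then $N>m$, so $|w_lx_l^h|\le(2N)^m(m/N)^m=(2m)^m$. This gives the third.
\end{proof}

Let $\beta\ge0$, $r\in[1,\infty)$ and $1/r+1/r'=1$. For $f\in L^\infty(\lambda)$, let $o_k(f)$ be the function which equals, on each cylinder of level $k$, the essential oscillation of $f$ on that cylinder. Put
\[
\|f\|_*:=\|f\|_{L^\infty(\lambda)}+\sup_{k\ge0}2^{\beta k}\|o_k(f)\|_{L^{r'}(\lambda)}.
\]

\begin{proposition}\label{P3}
The parameters of the construction can be chosen such that Lemma \ref{L7} applies, $Y$ is $(a_*(\beta),r)$-multiple mixing for the norm $\|\cdot\|_*$, and the CLT holds for every $f$ with $\|f\|_*<\infty$.
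\end{proposition}

\begin{proof}
\emph{Step 1: parameters.} Let $a=a_*(\beta)$, and let $m\ge1$ be the least integer with
\begin{equation}\label{choice}
a\le m+1+\beta/2 .
\end{equation}
If $m\ge2$, then $a>m+\beta/2$, and \eqref{astar} forces $a\le m(1+\beta)/(2m-1)$. At stage $j$ take
\[
L=\lceil\eps^{-(1+\beta)/a}\rceil,\qquad\ell=\ell_j=\lceil\sqrt L\,\rceil,\qquad D=18n_{j-1}\quad(n_0:=0).
\]
Since $0<(1+\beta)/a<2$, we can choose $k_j$ so large that
\begin{equation}\label{growth}
\ell\ge2^{(2m+2)j}D,\qquad L\ge2\ell,\qquad n\ge2L,\qquad4^j\eps^{1+\beta}\le\ell^{-a}.
\end{equation}
We have $N_0\le110\,\eps^{-1/m}$. Indeed, $n\eps=\eps^{-1}$ settles the case $m=1$, and for $m\ge2$ we have $n/L\le\eps^{-2+(1+\beta)/a}\le\eps^{-1/m}$. Let $\nu_N$ be given by Lemma \ref{L8} for $N\le N_0$, and be uniform otherwise. Then Lemma \ref{L7} applies.

\emph{Step 2: the effect of one stage.} We insert two processes between $Y^{(j,0)}:=Y^{(j-1)}$ and $Y^{(j,3)}:=Y^{(j)}$. Let $b'$ be a further independent block map, of range $\ell$. To obtain $Y^{(j,1)}$, attach independent fair signs to all pairs (cylinder, integer), and use the sign of $(I_t,b'(t))$ as digit $k+1$. Define $Y^{(j,2)}$ in the same way with $b$ in place of $b'$. These processes have marginal $\lambda$, and they are $18\ell$-dependent and $18L$-dependent, respectively.

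Fix $t_1\le\ldots\le t_q$ and $f$ with $|f|\le1$. For a process $Y'$ write $\Pi(Y')=\E\prod_if(Y'_{t_i})$, and put $[f]=\|f\|_r\|f\|_*$. From now on, $C$ depends only on $q$ and $\beta$. We claim that
\begin{equation}\label{three}
|\Pi(Y^{(j,i)})-\Pi(Y^{(j,i-1)})|\le C[f]\cdot
\begin{cases}\ell^{-a},&i=1,\\L^{-a},&i=2,\\n^{-a},&i=3.\end{cases}
\end{equation}

Let $\mathcal A$ be the $\sigma$-field generated by all $I_t$ and by $b,b',s$. Let $T$ be the set of distinct times among the $t_i$. For $t\in T$, let $f_t$ be $f$ raised to the multiplicity of $t$, and let $u_t\pm v_t$ be the means of $f_t$ on the two halves of $I_t$. Let $Y'$ be one of the four processes, and let $\sigma_t$ be digit $k+1$ of $Y'_t$. The later digits are i.i.d.\ and independent of $\mathcal A$ and $(\sigma_t)$. Hence
\begin{equation}\label{expand}
\Pi(Y')=\sum_{A\subset T}\E\Bigl(\prod_{t\in T\setminus A}u_t\prod_{t\in A}v_t\ \E(\sigma_A\mid\mathcal A)\Bigr).
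\end{equation}
Only the last factor depends on which of the four processes is chosen.

We have $|u_t|,|v_t|\le1$. Moreover, $|v_t|$ is at most the mean of $|f|$ on $I_t$, and at most $q$ times the oscillation of $f$ on $I_t$. Let $y_I$ be the product of this mean and this oscillation for the cylinder $I$. Then $|v_tv_{t'}|\le qy_I$ if $I_t=I_{t'}=I$, and by H\"older's inequality
\begin{equation}\label{yI}
\sum_Iy_I=\eps^{-1}\int|f|\,o_k(f)\,d\lambda\le\eps^{\beta-1}[f].
\end{equation}
For $h$ distinct times, the probability that all the corresponding $I_t$ equal a given $I$ is $\eps^h$ if the times are more than $D$ apart. In any case it is at most $(2^j\eps)^h$, because only $j-1$ of the first $k$ digits have been replaced. The block maps are independent of $(I_t)$. We now compare the terms of \eqref{expand} for a fixed $A\ne\emptyset$.

For $i=1$, both conditional expectations vanish unless two times of $A$ have the same cylinder $I$. For a given pair and a given $I$, this has probability at most $4^j\eps^2$. By \eqref{yI} and \eqref{growth}, the difference is at most $C4^j\eps^{1+\beta}[f]\le C\ell^{-a}[f]$.

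For $i=2$, the conditional expectations agree unless two times of $A$ have the same cylinder $I$ and are separated by exactly one of $b$ and $b'$. If the two times are more than $D$ apart, this has probability at most $\eps^2$. Otherwise it has probability at most $4^j\eps^2\cdot4D/\ell\le4\eps^2$, by \eqref{block} and \eqref{growth}. So the difference is at most $C\eps^{1+\beta}[f]\le CL^{-a}[f]$.

For $i=3$, both conditional expectations factorize over the groups. By Lemma \ref{L8}, they agree unless some group has at least $2m+2$ elements which occur an odd number of times among the $(I_t,b(t))$, $t\in A$. In that case one of them is $0$ and the other is at most $C\eps$ in absolute value. This requires $2m+2$ times of $A$ with the same cylinder $I$ and distinct values of $b$. If these times are more than $D$ apart, the probability is at most $\eps^{2m+2}$. Otherwise it is at most $(2^j\eps)^{2m+2}\cdot2D/L\le2\eps^{2m+2}$. By \eqref{yI} and \eqref{choice}, the difference is at most
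\[
C\eps^{2m+2+\beta}[f]=Cn^{-(m+1+\beta/2)}[f]\le Cn^{-a}[f].
\]
This proves \eqref{three}.

\emph{Step 3: multiple mixing.} List the processes $Y^{(0)},Y^{(1,1)},Y^{(1,2)},Y^{(1,3)},Y^{(2,1)},\ldots$ as $Y^0,Y^1,\ldots$, and the numbers $\ell_1,L_1,n_1,\ell_2,\ldots$ as $R_1,R_2,\ldots$ Put $R_0=0$. Then $R_{l+1}\ge2R_l$, and $Y^l$ is $18R_l$-dependent.

Let $\E_kf$ be the conditional expectation of $f$ given the first $k$ digits. For large $l$, the variables $Y^l_t$ and $Y_t$ share these digits. Both have law $\lambda$, so $\E|f(Y_t^l)-f(Y_t)|\le2\|f-\E_kf\|_1$. Hence $\Pi(Y^l)\to\Pi(Y)$, and \eqref{three} gives
\begin{equation}\label{tail}
|\Pi(Y)-\Pi(Y^l)|\le C[f]\,R_{l+1}^{-a}.
\end{equation}
Consider a covariance as in \eqref{mm}, with gap $g$. If $g=0$, its absolute value is at most $2[f]$. Otherwise choose $l$ with $18R_l<g\le18R_{l+1}$. The covariance vanishes for $Y^l$. Apply \eqref{tail} to the whole product and to each of its two factors. It follows that the covariance for $Y$ is at most $C[f]R_{l+1}^{-a}\le C[f](1+g)^{-a}$ in absolute value.

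\emph{Step 4: the CLT.} Let $\|f\|_*<\infty$. The sequence $(\E_kf)(Y_t)$ is bounded and finitely dependent, so it satisfies the CLT \cite{HR}. We have $\|f-\E_kf\|_*\le2\|f\|_*$. The case $q=2$ of Step 3, which is homogeneous in $f$, gives
\[
\sup_n\E Z_n(f-\E_kf)^2\le C\|f-\E_kf\|_r\|f\|_*\longrightarrow0\qquad(k\to\infty).
\]
Proposition \ref{P1} now yields the CLT for $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
Apply Proposition \ref{P3} with $\beta=\kappa+1/r'$. Take $\theta=1$, put $\|f\|_\cG=\|f\circ\iota\|_*$, and let $\cG$ be the space of measurable $f$ for which this is finite. The functions \eqref{step} satisfy
\[
\|\phi_{(u,v)}\|_\cG\le1+\max_{l\le k}2^{\beta l}2^{-l/r'}\le1+(2z)^\kappa .
\]
So $X_t=\iota(Y_t)$ satisfies (i)--(iii) of Theorem \ref{T2} with $a=a_*(\beta)$. By Lemma \ref{L7}, the empirical CLT fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(b)]
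Apply Proposition \ref{P3} with $\beta=\alpha/\theta$ and $r=1$, and define $\iota$ with the given $\theta$. For $f\in\Ha$ we have $o_k(f\circ\iota)\le C\rho^{\alpha k}\|f\|_{\Ha}=C2^{-\beta k}\|f\|_{\Ha}$, so $\|f\circ\iota\|_*\le C\|f\|_{\Ha}$. Hence $X_t=\iota(Y_t)$ satisfies the CLT under $\Ha$ and is $(a_*(\beta),1)$-multiple mixing. It is then $(a,r)$-multiple mixing for all $a\le a_*(\beta)$ and $r\ge1$. Its distribution function is $\theta$-H\"older, and by Lemma \ref{L7} the empirical CLT fails.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AG} R.~Aron, J.~Globevnik. Analytic functions on $c_0$. \emph{Rev. Mat. Univ. Complut. Madrid} 2 (1989).
\bibitem{BGP} I.~Benjamini, O.~Gurel-Gurevich, R.~Peled. On $k$-wise independent distributions and Boolean functions. arXiv:1201.3261.
\bibitem{Ben} J.~L.~Bentley. Multidimensional divide-and-conquer. \emph{Comm. ACM} 23 (1980).
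\bibitem{Bil} P.~Billingsley. \emph{Convergence of Probability Measures}. Wiley, 1968.
\bibitem{BP} R.~C.~Bradley, A.~R.~Pruss. A strictly stationary, $N$-tuplewise independent counterexample to the central limit theorem. \emph{Stochastic Process. Appl.} 119 (2009).
\bibitem{Buc} A.~B\"ucher. A note on weak convergence of the sequential multivariate empirical process under strong mixing. \emph{J. Theoret. Probab.} 28 (2015).
\bibitem{Bur} D.~L.~Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.} 1 (1973).
\bibitem{Ded} J.~Dedecker. An empirical central limit theorem for intermittent maps. \emph{Probab. Theory Related Fields} 148 (2010).
\bibitem{DKMW} J.~Dedecker, M.~Kroll, F.~Merlev\`ede, M.~Wendler. The empirical process of strongly mixing data. arXiv:2612.26461.
\bibitem{DMP} J.~Dedecker, F.~Merlev\`ede, F.~P\`ene. Empirical central limit theorems for ergodic automorphisms of the torus. \emph{ALEA} 10 (2013).
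\bibitem{DP} J.~Dedecker, C.~Prieur. An empirical central limit theorem for dependent sequences. \emph{Stochastic Process. Appl.} 117 (2007).
\bibitem{DD} H.~Dehling, O.~Durieu. Empirical processes of multidimensional systems with multiple mixing properties. \emph{Stochastic Process. Appl.} 121 (2011).
\bibitem{DDT1} H.~Dehling, O.~Durieu, M.~Tusche. Approximating class approach for empirical processes of dependent sequences indexed by functions. \emph{Bernoulli} 20 (2014).
\bibitem{DDT2} H.~Dehling, O.~Durieu, M.~Tusche. A sequential empirical CLT for multiple mixing processes with application to $\mathcal B$-geometrically ergodic Markov chains. \emph{Electron. J. Probab.} 19 (2014).
\bibitem{DDV} H.~Dehling, O.~Durieu, D.~Voln\'y. New techniques for empirical processes of dependent data. \emph{Stochastic Process. Appl.} 119 (2009).
\bibitem{Don} M.~D.~Donsker. Justification and extension of Doob's heuristic approach to the Kolmogorov--Smirnov theorems. \emph{Ann. Math. Statist.} 23 (1952).
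\bibitem{DL} P.~Doukhan, S.~Louhichi. A new weak dependence condition and applications to moment inequalities. \emph{Stochastic Process. Appl.} 84 (1999).
\bibitem{DT} O.~Durieu, M.~Tusche. An empirical process central limit theorem for multidimensional dependent data. \emph{J. Theoret. Probab.} 27 (2014), 249--277. arXiv:1110.0963.
\bibitem{HR} W.~Hoeffding, H.~Robbins. The central limit theorem for dependent random variables. \emph{Duke Math. J.} 15 (1948).
\bibitem{PYY} R.~Peled, A.~Yadin, A.~Yehudayoff. The maximal probability that $k$-wise independent bits are all 1. \emph{Random Structures Algorithms} 38 (2011).
\bibitem{PR} N.~Phandoidaen, S.~Richter. Empirical process theory for nonsmooth functions under functional dependence. \emph{Electron. J. Stat.} 16 (2022).
\bibitem{Rio} E.~Rio. \emph{Th\'eorie asymptotique des processus al\'eatoires faiblement d\'ependants}. Springer, 2000.
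\bibitem{SWA} S.~Schleimer, D.~Wilkerson, A.~Aiken. Winnowing: local algorithms for document fingerprinting. \emph{Proc. ACM SIGMOD}, 2003.
\bibitem{VW} A.~W.~van der Vaart, J.~A.~Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.
\bibitem{Wu} W.~B.~Wu. Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102 (2005).
\end{thebibliography}

\end{document}
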